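# Asymptotic exactness of second-order thermal field theory for driven Bose-Einstein condensates

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that the second-order number-conserving field theory used to explain the 1997 JILA experiment gives the exact leading thermal corrections to the motion of a trapped condensate. The proof applies to $N$ bosons with a smooth mean-field interaction in any harmonic trap. The gas starts in the interacting canonical ensemble at any fixed $T/T_c^0<1$ and may be driven with finite amplitude. The characteristic terms of the theory enter the condensate wavefunction at order $N^{-2/3}$. We bound the error by $CN^{-2/3-\kappa}$, with $\kappa>0$, for times up to order $\ln N$. Direct driving of the thermal cloud, the anomalous average and the number-conserving corrections are all derived without a factorization assumption.

---

A comparison with experiment tests a field theory only if the terms left out are smaller than the terms kept. For Bose-Einstein condensates at finite temperature, the standard comparison is with the JILA measurements of the $m=0$ and $m=2$ modes [1]. Morgan, Rusch, Hutchinson and Burnett (MRHB) [2] reproduced these numerically with a second-order theory. They traced the anomalous rise of the $m=0$ frequency to direct driving of the thermal cloud by the probe. Their equations are a formal truncation of the many-body problem, applied where the thermal cloud can outnumber the condensate. Here we derive these equations from the $N$-body dynamics, with a bound on the error.

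The theory combines the number-conserving expansion of Castin and Dum [3] with the linear response method of Giorgini [4], and was developed further by Morgan [5]. Its extensions to strong driving use a formal expansion that requires most atoms to be condensed [6]. The JILA data have also been studied with variational, dielectric, kinetic and classical-field methods [7–10]. These retain different terms, none comes with an error bound, and the adequacy of perturbation theory has been disputed [8,9].

Rigorous results have so far stopped short of the required order. Corrections to mean-field dynamics are known to all orders for almost pure condensates and for factorized states [11]. At temperatures of order $T_c$, the equilibrium of the trapped gas is known to leading order [12], and Bogoliubov theory has been justified for the equilibrium homogeneous gas [13]. The closest work is that of Caporaletti, Deuchert and Schlein [14], who treat nearly quasi-free states released from traps growing no faster than $r^{3/2}$. They obtain the leading-order one-body density matrix with a trace-norm error of order $N^{1/2}T_c^{3/4}$, and note that this can be lowered to $(NT_c)^{1/2}$. The back action calculated by MRHB changes the condensate part of that matrix only at order $T$, far below either bound.

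In this paper we determine the condensate dynamics at that order, starting from the true interacting thermal state. To our knowledge this is the first controlled derivation of the back action of a macroscopic thermal cloud at the order that gives the shifts in Ref. [2]. The result also goes beyond linear response and allows the condensate to be a minority of the atoms.

We set $\hbar=m=k_B=1$ and take

$$
H(t)=\sum_{j=1}^N\left[h_{\rm sp}+P(\mathbf r,t)\right]_j+\frac1N\sum_{j<l}W(\mathbf r_j-\mathbf r_l),\qquad h_{\rm sp}=-\tfrac12\nabla^2+\tfrac12\sum_\alpha\omega_\alpha^2r_\alpha^2 . \tag{1}
$$

The potential $W$ is a real, even Schwartz function with non-negative Fourier transform, such as a Gaussian. The real perturbation $P$ vanishes for $t<0$ and is piecewise continuous in $t$. It is the sum of a polynomial of degree at most two in $\mathbf r$, with bounded coefficients, and a function that is bounded together with its first two spatial derivatives. This covers both JILA drives, localized probes and release from the trap.

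The initial state is $\Gamma\propto e^{-H/T}$ with $P=0$, where

$$
T=\theta T_c^0,\qquad T_c^0=\left[\omega_x\omega_y\omega_zN/\zeta(3)\right]^{1/3},\qquad 0<\theta<1 .
$$

We let $N\to\infty$ with the trap, $W$ and $\theta$ fixed. This limit preserves the condensate shape and its discrete spectrum, so it retains finite-size effects. The small parameter of MRHB scales as $T/N\propto N^{-2/3}$.

Let $\gamma(t)$ be the exact one-body density matrix, with trace $N$ and density $\rho$. Its largest eigenvalue $N_c(t)$ and the corresponding normalized eigenvector $\Psi(t)$ define the condensate. The non-condensate is $\tilde\gamma=\gamma-N_c|\Psi\rangle\langle\Psi|$, with density $\tilde n_{\rm ex}$. As in Ref. [2], the initial population $N_0=N_c(0)$ is an input, and we write $n=N_0/N$.

The approximate theory is built on the Gross-Pitaevskii equation (GPE)

$$
i\dot\varphi=h_0\varphi,\qquad h_0=h_{\rm sp}+P+nW*|\varphi|^2-\lambda_0 . \tag{2}
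$$

Here $\varphi(0)$ is the positive normalized ground state for $P=0$, and $\lambda_0$ is its eigenvalue. With $Q=1-|\varphi\rangle\langle\varphi|$, the projected Bogoliubov-de Gennes equations can be written

$$
i\dot\chi=h_0\chi+nQW_\chi\varphi,\qquad W_\chi=W*(\varphi^*\chi+\varphi\chi^*). \tag{3}
$$

The field $\chi=\sum_i(b_iu_i+b_i^*v_i^*)$ starts in the static quasiparticle basis, with energies $\epsilon_i$. The $b_i$ are independent complex Gaussians with $\mathbb E|b_i|^2=N_i+\frac12$, where $N_i=1/(e^{\epsilon_i/T}-1)$. Only the second moments of $\chi$, which are bounded operators, are used. In particular, $\gamma_B=\mathbb E|\chi\rangle\langle\chi|-Q/2$ has the usual density $\tilde n=\sum_i[N_i|u_i|^2+(N_i+1)|v_i|^2]$.

The generalized GPE is

$$
i\dot\Phi=\Big[h_{\rm sp}+P-\lambda_0+\frac{N_0(t)\,W*|\Phi|^2+W*\tilde n}{N}\Big]\Phi+\frac FN, \tag{4}
$$

$$
F=Q\,\mathbb E\big[(W_\chi-\langle\varphi,W_\chi\varphi\rangle)\chi\big],\qquad N_0(t)=N_0-{\rm Tr}\,[\gamma_B(t)-\gamma_B(0)] . \tag{5}
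$$

Its initial value is the static solution, linearized about $\varphi$:

$$
\Phi(0)=\varphi-N^{-1}A^{-1}Q\left[(W*\tilde n)\varphi+F\right]. \tag{6}
$$

Here $B$ is the static $h_0$ restricted to the range of $Q$, $A=B+2nQKQ$, and $K\ge0$ has kernel $\varphi(\mathbf r)W(\mathbf r-\mathbf r')\varphi(\mathbf r')$.

These are the MRHB equations for a finite-range potential, with the second-order terms evaluated on the GPE solution. Under the replacement $W/N\to U_0\delta$, the first term of $F/N$ becomes $U_0(\tilde n\varphi+\tilde m\varphi^*)$, where $\tilde m$ is the anomalous average. The second becomes their number-conserving term $-f$. The component along $\varphi$ is absorbed in their scalar $\lambda(t)$, and operator ordering changes $F/N$ only by $O(1/N)$.

**Theorem.** *Fix the trap, $W$, $\theta$ and the bounds on $P$. There are constants $c,C>0$ such that, for all large $N$, all $0\le t\le c\ln N$ and a suitable phase of $\Psi(t)$,*

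$$
\|\Psi(t)-\Phi(t)\|\le CN^{-2/3-\kappa}, \tag{7}
$$

$$
|N_c(t)-N_0(t)|+\Big|\int w\,(\tilde n_{\rm ex}-\tilde n)\,d\mathbf r\Big|\le CN^{1/3-\kappa}. \tag{8}
$$

*Here $\kappa=1/250$, and $w$ is any real function with $\int|w|+\sup|w|\le1$.*

The complete proof is in the Appendix. Its main ingredient is a bound on the fourth moments of all bounded one-body observables, first in equilibrium and then under driving. This bound closes the hierarchy of correlations even though a finite fraction of the atoms is excited.

The error in Eq. (7) is smaller than the terms being tested. Equation (A18) below gives $F=TF_1(t)+O(1)$, where $F_1$ depends on temperature only through $n$. The exchange, anomalous and number-conserving terms therefore all enter at order $T/N$. Everything the theory omits has a combined effect of order at most $N^{-\kappa}T/N$. This includes triplet correlations, collisions between thermal atoms, the action of the thermal mean field on the quasiparticles, and fluctuations of the condensate number.

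The perturbation enters Eq. (3) in two ways. It acts through $\varphi(t)$, which in linear response gives the dynamic self-energy of MRHB. It also appears explicitly in $h_0$, which gives their direct thermal driving. The theorem establishes both processes as parts of the exact dynamics. The bound is uniform in the drive amplitude, so it also resolves weak drives, for example of amplitude $N^{-\kappa/2}$. The time interval grows without limit, so it eventually contains any fixed observation time.

The theorem has three limitations. It concerns a smooth interaction in the mean-field scaling, and the contact limit is not proved. It does not justify resumming the self-energy up to times of order $N/T$. Finally, the constants and exponent are not optimized, so it gives no numerical error bar for the JILA atom number and does not explain the remaining discrepancy in the $m=0$ damping rate [2].

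In conclusion, for a trapped mean-field Bose gas at any fixed $0<T/T_c^0<1$, the second-order number-conserving theory is exact through order $T/N$. This holds for every harmonic trap and at finite drive amplitude.

## Appendix: proof of the theorem

Since $N\propto T^3$, we express all estimates in powers of $T$. The notations $a\lesssim b$ and $a=O(b)$ mean $|a|\le Ce^{Ct}(\ln T)^Cb$. For $t\le c\ln N$ with $c$ small, this prefactor is an arbitrarily small power of $T$.

The operator, trace and Hilbert-Schmidt norms are $\|\cdot\|$, $\|\cdot\|_1$ and $\|\cdot\|_2$. We use the Heisenberg picture and put $\|Y\|_\Gamma=\langle Y^\dagger Y\rangle^{1/2}$. The symbols $O_1$ and $O_\Gamma$ refer to $\|\cdot\|_1$ and $\|\cdot\|_\Gamma$.

Throughout, $q$ is a Hermitian one-body operator, normalized to $\|q\|\le1$ in estimates. We define

$$
\hat q=\sum_jq_j,\qquad X(q)=\hat q-\langle\hat q\rangle,\qquad {\rm Cov}(q,q')=\tfrac12\langle\{X(q),X(q')\}\rangle .
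$$

For $g\perp\varphi$ let $q_g=|\varphi\rangle\langle g|+|g\rangle\langle\varphi|$. Every $q$ is the sum of $q_{Qq\varphi}$ and a block-diagonal part commuting with $Q$. If $\|g\|=1$ and $\hat n_g$ counts the atoms in $g$, then

$$
\hat q_g^2+\hat q_{ig}^2=2(2\hat n_\varphi\hat n_g+\hat n_\varphi+\hat n_g)\le2N(2\hat n_g+1). \tag{A1}
$$

We write $W(\mathbf r-\mathbf r')=\int d\nu(\mathbf k)\,e_k(\mathbf r)e_k(\mathbf r')$, where $e_k=\cos\mathbf k\cdot\mathbf r+\sin\mathbf k\cdot\mathbf r$ and $\nu$ is a finite positive measure. We also put $W_{\mathbf r}=W(\mathbf r-\cdot)$ and $h_\gamma=h_{\rm sp}+P-\lambda_0+W*\rho/N$.

**1. Reference state.** For now let $n$ be any number with $|n-1+\theta^3|\le C/T$. The operator $B$ has a gap uniform in $N$, and its eigenvalues differ from the oscillator levels by a bounded amount.

Let $G$ be the ideal thermal state of $B$ on the Fock space over the range of $Q$. Its density matrix $\gamma_G=(e^{B/T}-1)^{-1}$ satisfies

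$$
{\rm Tr}\,\gamma_G=\theta^3N+O(T^2),\qquad\|\gamma_G\|\le CT,\qquad\|\gamma_G\|_2^2\le CT^3,
$$

with no logarithm in the first remainder.

The canonical ideal state $\Gamma_0$ of the static $h_0$ is $G$ conditioned on at most $N$ excitations, with the remaining atoms in $\varphi$. By Chebyshev's inequality this condition has probability at least $1/2$. Set

$$
\gamma_*=(N-{\rm Tr}\,\gamma_G)|\varphi\rangle\langle\varphi|+\gamma_G .
$$

Let $\mathcal U$ be the identity, or a product of at most two propagators of $h_0(t)$ or $h_\gamma(t)$. Then $\|h_{\rm sp}\mathcal Uh_{\rm sp}^{-1}\|\lesssim1$. Indeed, a quadratic Hamiltonian evolves $\mathbf r$ and $\mathbf p$ linearly. The remaining potentials have two uniformly bounded derivatives, so their Dyson series converges on the domain of $h_{\rm sp}$.

Let $\Pi_E$ project on the levels of the static $h_0$ below $E\ge1$. For $w\in L^2\cap L^\infty$, splitting at $p^2=E$ gives

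$$
\|w\mathcal U\Pi_E\|_2\le\|w1_{p^2\le E}\|_2+\|wp^{-2}1_{p^2>E}\|_2\|p^2\mathcal U\Pi_E\|\lesssim E^{3/4}. \tag{A2}
$$

Summing against the Bose weights gives

$$
\|w\mathcal U\gamma_G^{1/2}\|_2^2\lesssim T^{3/2},\qquad\|w\mathcal U\gamma_G\|_2\lesssim T,\qquad\|w\mathcal U\gamma_G(1-\Pi_E)\|_2\lesssim TE^{-1/4}. \tag{A3}
$$

**2. Entropy bounds.** This step follows the relative entropy method of Refs. [12,15]. Let $\Gamma'$ be any $N$-atom state, with density matrix $\gamma'$ and relative entropy $S$ with respect to $\Gamma_0$. The Gibbs variational principle gives $\langle Y\rangle'\le S+\ln\langle e^Y\rangle_0$.

For $q=QqQ$ and $s>0$ we have

$$
\langle e^{\pm s\hat q}\rangle_G=\det(1-D_\pm)^{-1},\qquad D_\pm=\gamma_G^{1/2}(e^{\pm sq}-1)\gamma_G^{1/2}.
$$

Use $-\ln(1-x)\le x+x^2$ for $|x|\le\frac12$, and $0\le e^x-1-x\le x^2$ for $|x|\le1$. Provided $s\|q\|\le1$ and $\|D_\pm\|\le\frac12$, this yields

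$$
s\langle|\hat q-{\rm Tr}\,q\gamma_G|\rangle'\le S+\ln4+s^2{\rm Tr}\,q^2\gamma_G+\max_\pm\|D_\pm\|_2^2 . \tag{A4}
$$

Since $\|D_\pm\|_2\le s\|\gamma_G^{1/2}q\gamma_G^{1/2}\|_2+s^2{\rm Tr}\,q^2\gamma_G$, the choice $s=c/R(q)$ gives

$$
\langle|\hat q-{\rm Tr}\,q\gamma_G|\rangle'\le C(1+S)R(q),\qquad R(q)=\|q\|+\|q\gamma_G^{1/2}\|_2+\|\gamma_G^{1/2}q\gamma_G^{1/2}\|_2 . \tag{A5}
$$

In particular $R(q)\le CT^{3/2}$ always. Taking $q=|g\rangle\langle g|$ gives $\langle\hat n_g\rangle'\le C(1+S)(1+\langle g,\gamma_Gg\rangle)$.

We also have

$$
\|\gamma'-\gamma_*\|_1\le CT^2(1+S)^{1/2}. \tag{A6}
$$

This is trivial if $1+S>T^2$. Otherwise, test against $q$. The off-diagonal part is controlled by Eq. (A1). A block-diagonal $q$ reduces to the form $QqQ$ because the total number is fixed. For it, use Eq. (A4) with $s=c(1+S)^{1/2}/T^2$ and $\|D_\pm\|_2^2\le Cs^2T^3$.

Completing the square in the interaction gives, up to a constant,

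$$
H=\hat h_0+\widehat{\delta h}+\mathcal W,\qquad\mathcal W=\frac1{2N}\int d\nu\,(\hat e_k-{\rm Tr}\,e_k\gamma_*)^2\ge0 .
$$

Here $\delta h=W*\rho_*/N-nW*\varphi^2$, and $\rho_*$ is the density of $\gamma_*$. Step 1 gives $\|\delta h\|\le C/T$. Equation (A1) and the ideal-gas variance bound $CT^3$ for the block-diagonal part give $\langle\mathcal W\rangle_0\le CT$.

The free energy $\mathcal F$ is minimized by $\Gamma$. Using Eq. (A6), we therefore find

$$
\mathcal F(\Gamma')-\mathcal F(\Gamma)\ge\mathcal F(\Gamma')-\mathcal F(\Gamma_0)\ge TS-CT(1+S)^{1/2}\ge T(S/2-C). \tag{A7}
$$

Thus $S\le C$ for $\Gamma$ itself. Applying this first with $n=1-\theta^3$, Eq. (A6) shows that $|N_0/N-1+\theta^3|\le C/T$. We may therefore take $n=N_0/N$ from now on.

**3. Fourth moments in equilibrium.** Related moment bounds were obtained from correlation inequalities in Refs. [13,15]. We use a weak measurement instead, which is a thermal version of the IMS localization argument.

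Put $\Pi=\Pi_{T^2}$ and first suppose $q=\Pi q\Pi$. For $X=\hat q-{\rm Tr}\,q\gamma_*$ we then have $\|[X,[X,H]]\|\le CNT^2$. Choose a smooth, real, even function $\vartheta$ supported in $[-1,1]$ with $\int\vartheta^2=1$. Measure $X$ with the Kraus operators

$$
J_y=\sigma^{-1/2}\vartheta\big((y-X)/\sigma\big),\qquad\sigma=\ell T^2 .
$$

The averaged output $\int J_y\Gamma J_y\,dy$ is a mixture of the states $e^{isX/\sigma}\Gamma e^{-isX/\sigma}$, with an even weight of finite variance in $s$. Its entropy is therefore at least that of $\Gamma$. Its energy exceeds that of $\Gamma$ by at most $CNT^2/\sigma^2\le CT/\ell^2$.

Let $p$ be the probability of the outcome $y>2\sigma$, so that $p\ge{\rm Prob}(X>3\sigma)$. The corresponding conditional state $\Gamma''$ is supported in $X\ge\sigma$. Equations (A6) and (A7) give $\mathcal F(\Gamma'')-\mathcal F(\Gamma)\ge T(c\ell^2-C)$.

The complementary conditional state has free energy at least $\mathcal F(\Gamma)$. Mixing the two adds at most $p\ln(e/p)$ to the entropy. Hence

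$$
p\,[\,c\ell^2-C-\ln(e/p)\,]\le C/\ell^2 .
$$

For large $\ell$, either $p\le e^{1-c\ell^2/2}$ or $p\le C\ell^{-4}$. The same holds for $-X$. Since $|X|\le2N$, integration gives $\langle X^4\rangle\le CT^8\ln T$.

For general $q$, consider the remainder $r=q-\Pi q\Pi$. Let $\hat n_>$ count the atoms outside $\Pi$. The variational principle with $Y=T\hat n_>/2$ gives $\langle\hat n_>\rangle\le C/T$, so $\langle\hat n_>^2\rangle\le CT^2$.

The operator $\hat r$ changes $\hat n_>$ by at most one. By the Cauchy-Schwarz inequality its norm on the sector $\hat n_>=j$ is at most $C\sqrt{N(j+1)}$. Thus $\|\hat r^2\|_\Gamma\le CN\|\hat n_>+1\|_\Gamma\le CT^4$.

Commutators of one-body operators are again one-body, with norm at most $CN$. For two such fluctuations $X,X'$ this gives

$$
\langle X'X^2X'\rangle\le\langle X^4\rangle^{1/2}\langle X'^4\rangle^{1/2}+O(NT^4).
$$

Consequently, at $t=0$,

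$$
M(t):=\sup_{q,q'}\|X(q)X(q')\|_\Gamma\lesssim T^4 . \tag{A8}
$$

For block-diagonal $q$, Eq. (A5) gives $\langle|X(q)|\rangle\lesssim T^{3/2}$. Interpolating between the first and fourth moments yields

$$
X(q)=X(q_{Qq\varphi})+O_\Gamma(T^{11/6})\qquad\text{for all }q\text{ at }t=0. \tag{A9}
$$

**4. Propagation of the moments.** We evolve the one-body operators themselves, as in Ref. [16]. With $r_k=i[e_k,q]$, the Heisenberg equation is

$$
\dot X(q)=X(i[h_\gamma,q])+Y-\langle Y\rangle,\qquad Y=\frac1{2N}\int d\nu\,\{X(e_k),\hat r_k\}. \tag{A10}
$$

The first term is removed by evolving $q$ with the propagator of $h_\gamma$, which preserves $\|q\|$.

Differentiate $X(q)X(q')$ and move $\hat r_k/N$, which has bounded norm, to the left. What remains is a product of two fluctuations, plus commutator terms with at most one. Also $|\langle Y\rangle|\le CM^{1/2}$. Hence

$$
M(t)\le M(0)+C\int_0^t(M+1)\,dt',
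$$

and Eq. (A8) holds at all times considered.

Substituting $\hat r_k=X(r_k)+{\rm Tr}\,r_k\gamma$ now gives

$$
\dot X(q)=X(i[h_\gamma,q]+\mathcal L_\gamma q)+O_\Gamma(T),\qquad(\mathcal L_\gamma q)(\mathbf r)=N^{-1}{\rm Tr}\,(\gamma\,i[W_{\mathbf r},q]), \tag{A11}
$$

where $\mathcal L_\gamma q$ acts by multiplication.

Define $\Lambda_k$ by ${\rm Tr}\,q\Lambda_k={\rm Cov}(e_k,q)$. The density matrix obeys exactly

$$
i\dot\gamma=[h_\gamma,\gamma]+\Xi,\qquad\Xi=N^{-1}\int d\nu\,[e_k,\Lambda_k],\qquad\|\Xi\|_1\lesssim T . \tag{A12}
$$

**5. The exact condensate.** Put $\eta=\Psi-\varphi$. At $t=0$ we choose $\Psi$ real, with $\langle\varphi,\Psi\rangle>0$.

Equation (A6) gives $\|\eta(0)\|\lesssim1/T$. The min-max principle and Eq. (A5) give $\|\tilde\gamma(0)\|\le\|Q\gamma Q\|\lesssim T$. Since $\tilde\gamma\Psi=0$,

$$
\|Q\gamma Q-\tilde\gamma\|_1\lesssim N\|\eta\|^2+T\|\eta\| . \tag{A13}
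$$

Together with Eq. (A5), this gives $\|\tilde\gamma(0)-\gamma_G\|_1\lesssim T^{3/2}$.

By Eq. (A12), $\|\tilde\gamma(t)\|\lesssim T$ and $N_c(t)=N_0+O(T)$. The largest eigenvalue therefore stays isolated. Let $Q_\Psi=1-|\Psi\rangle\langle\Psi|$. Differentiating the eigenvalue equation in the interaction picture gives, for a suitable phase,

$$
\begin{aligned}
i\dot\Psi&=h_\gamma\Psi+(N_c-\tilde\gamma)^{-1}Q_\Psi\Xi\Psi,\qquad i\dot N_c=\langle\Psi,\Xi\Psi\rangle,\\
i\dot{\tilde\gamma}&=[h_\gamma,\tilde\gamma]+Q_\Psi\Xi Q_\Psi+O_1(1/T).
\end{aligned}\tag{A14}
$$

So $\tilde\gamma(t)$ equals $\gamma_G$, evolved with $h_\gamma$, up to $O_1(T^{3/2})$. Equation (A3) then implies

$$
\|w\mathcal U\tilde\gamma(t)^{1/2}\|_2^2\lesssim T^{3/2},\qquad\sup|W*\tilde n_{\rm ex}|\lesssim T^{3/2}. \tag{A15}
$$

In equilibrium, the right side of the equation for $\Psi$ equals $\lambda\Psi$ for some scalar $\lambda$. Projecting on $\varphi$ gives $\lambda=O(\|\eta\|+T^{-3/2})$. Projecting with $Q$, and using $\langle\varphi,\eta\rangle=-\|\eta\|^2/2$, gives

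$$
AQ\eta=-Q\Big[\frac{(W*\tilde n_{\rm ex})\varphi}{N}+\frac{\Xi\varphi}{N_0}\Big]+O(\|\eta\|^2+T^{-3/2}\|\eta\|+T^{-4}). \tag{A16}
$$

Since $A$ is gapped, $\|\eta(0)\|\lesssim T^{-3/2}$. The remainder in Eq. (A16) is therefore $O(T^{-3})$, and the right side of Eq. (A13) is $O(1)$ at $t=0$.

Gronwall's inequality applied to Eqs. (2) and (A14) extends the bound on $\eta$ to later times. Let $\mathcal L_0$ be $\mathcal L_\gamma$ with $\gamma$ replaced by $N_0|\varphi\rangle\langle\varphi|$. Then

$$
\|\eta(t)\|+\|h_\gamma-h_0\|\lesssim T^{-3/2},\qquad\|(\mathcal L_\gamma-\mathcal L_0)q\|\lesssim T^{-3/4}. \tag{A17}
$$

For the last bound, the thermal contribution is at most $2N^{-1}\|\tilde\gamma^{1/2}\|_2\|W_{\mathbf r}\tilde\gamma^{1/2}\|_2$, which Eq. (A15) controls.

**6. Equilibrium correlations.** Define the Gaussian variable $x(q)=2\sqrt{N_0}\,{\rm Re}\langle\chi,q\varphi\rangle$. The static quasiparticles are

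$$
u_i\pm v_i=\epsilon_i^{\mp1/2}B^{\pm1/2}\psi_i,\qquad\Omega\psi_i=\epsilon_i\psi_i,\qquad\Omega=(B^{1/2}AB^{1/2})^{1/2},
$$

with the $\psi_i$ real and orthonormal. Using $B\le\Omega\le CB$ and $0\le N_i+\frac12-T/\epsilon_i\le\frac12$, we obtain

$$
\mathbb E\,x(q_g)x(q_{g'})=2TN_0\big[\langle{\rm Re}\,g,A^{-1}{\rm Re}\,g'\rangle+\langle{\rm Im}\,g,B^{-1}{\rm Im}\,g'\rangle\big]+O(N). \tag{A18}
$$

We now show that the exact covariance has the same leading term. The Duhamel product [17] is $(Y;Y')=\int_0^1{\rm Tr}\,\Gamma^sY\Gamma^{1-s}Y'\,ds$. It is positive on Hermitian operators and obeys $(\dot Y;Y')=-iT\langle[Y,Y']\rangle$.

The difference $\mathcal D(Y,Y')=\frac12\langle\{Y,Y'\}\rangle-(Y;Y')$ is also a positive form. In the energy basis, the inequality $0\le1-\tanh z/z\le\min(1,z^2/3)$ gives

$$
\mathcal D(Y,Y)\le\min\big(\|Y\|_\Gamma^2,\ \|\dot Y\|_\Gamma^2/12T^2\big).
$$

Split $g$ at energy $E$. For the low part, Eq. (A11) gives $\mathcal D^{1/2}\lesssim ET$. For the high part, Eqs. (A1) and (A5) give $\mathcal D^{1/2}\lesssim[N(1+T/E)]^{1/2}$. With $E=T^{2/3}$, we find $\mathcal D\lesssim T^{10/3}$ on all the $X(q_g)$.

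Given $g$, put $f=B^{-1}{\rm Im}\,g-iA^{-1}{\rm Re}\,g$. Direct calculation gives

$$
i[h_0,q_f]=q_{iBf},\qquad Q(\mathcal L_0q_f)\varphi=-2nQK\,{\rm Im}f .
$$

The two vectors $iBf$ and $-2nQK\,{\rm Im}f$ add to $g$. Equations (A9), (A11) and (A17) therefore show that $\dot X(q_f)=X(q_g)+O_\Gamma(T^{11/6})$.

The Duhamel identity gives

$$
(\dot X(q_f);X(q_{g'}))=2TN_0\,{\rm Im}\langle f,g'\rangle+O(T^2),
$$

whose leading term is that of Eq. (A18). Using $\|X\|_\Gamma\lesssim T^2$, the bound on $\mathcal D$ and Eq. (A9), we conclude that at $t=0$

$$
{\rm Cov}(q,q')=\mathbb E\,x(q)x(q')+O(T^{23/6})\qquad\text{for all }q,q'. \tag{A19}
$$

**7. Equilibrium thermal density.** Take the expectation of the identity in Eq. (A1). By Eq. (A9), the covariance of $\hat n_\varphi$ and $\hat n_g$ is $O(T^{11/3})$. By Eq. (A17), $\langle\hat q_g\rangle=O(T^{3/2})$. Comparison with Eq. (A19) gives

$$
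\|Q\gamma Q-\gamma_B\|\lesssim T^{5/6}.
$$

Now let $q=\mathcal U^\dagger w\mathcal U$, with $w$ as in the theorem. Split $QqQ=q_<+q_>$, where $q_<=Q\Pi_Eq\Pi_EQ$. Equation (A2), applied to $|w|^{1/2}$, gives $\|q_<\|_1\lesssim E^{3/2}$. Equation (A3) and the Cauchy-Schwarz inequality give

$$
\|\gamma_G^{1/2}q_>\gamma_G^{1/2}\|_2^2\le2\|q\gamma_G\|_2\|q\gamma_G(1-\Pi_E)\|_2\lesssim T^2E^{-1/4}.
$$

Hence $R(q_>)\lesssim TE^{-1/8}+T^{3/4}$, and Eq. (A5) bounds ${\rm Tr}\,q_>(\gamma-\gamma_G)$ by this amount.

The same bound holds for ${\rm Tr}\,q_>(\gamma_B-\gamma_G)$. Indeed, $\gamma_B$ belongs to the thermal state of the Bogoliubov Hamiltonian

$$
\hat B+\frac n2\int d\nu\,\big[a(Qe_k\varphi)+a^\dagger(Qe_k\varphi)\big]^2 .
$$

The added term is non-negative and has expectation at most $CT$ in $G$. This state therefore has relative entropy at most $C$ with respect to $G$, and Eq. (A5) applies to it too.

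Choosing $E=T^{4/39}$ and using Eq. (A13), we obtain

$$
|{\rm Tr}\,q(\tilde\gamma-\gamma_B)|\lesssim T^{5/6}E^{3/2}+TE^{-1/8}+T^{3/4}\lesssim T^{1-1/78}\qquad(t=0). \tag{A20}
$$

**8. Closing the equations.** Fix $q$ at time $t$ and evolve it backwards with $\dot q=-i[h_0,q]-\mathcal L_0q$. Its norm grows at most exponentially.

Along this flow $x(q)$ is exactly constant, by Eqs. (2) and (3). Equations (A8), (A11) and (A17) show that $X(q)$ changes only by $O_\Gamma(T^{5/4})$. Equation (A19) therefore holds at time $t$ as well. Inserting it in Eq. (A12) gives

$$
\Xi=\Xi_B+O_1(T^{5/6}),\qquad\Xi_B=n\,\mathbb E\big[W_\chi,\ |\chi\rangle\langle\varphi|+|\varphi\rangle\langle\chi|\big]. \tag{A21}
$$

Equations (3) and (5) imply the identities

$$
Q\Xi_B\varphi=nF,\qquad i\dot\gamma_B=[h_0,\gamma_B]+Q\Xi_BQ,\qquad i\dot N_0(t)=\langle\varphi,\Xi_B\varphi\rangle .
$$

Comparison with Eq. (A14) gives $|N_c(t)-N_0(t)|\lesssim T^{5/6}$. It also shows that $\Delta=\tilde\gamma-\gamma_B$ obeys

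$$
i\dot\Delta=[h_0,\Delta]+[h_\gamma-h_0,\tilde\gamma]+O_1(T^{5/6}).
$$

Integrate this equation with the propagator of $h_0$ and test it against $w$. By Eqs. (A15) and (A17), the middle term contributes at most

$$
2\|h_\gamma-h_0\|\,\|\tilde\gamma^{1/2}\|_2\|w\mathcal U\tilde\gamma^{1/2}\|_2\lesssim T^{3/4}
$$

per unit time. The initial term is bounded by Eq. (A20). Hence

$$
|{\rm Tr}\,w\Delta(t)|\lesssim T^{1-1/78}. \tag{A22}
$$

Taking $w$ proportional to $W_{\mathbf r}$ bounds $W*(\tilde n_{\rm ex}-\tilde n)$ uniformly in $\mathbf r$. Equations (6), (A16) and (A21) then give $\|\Psi(0)-\Phi(0)\|\lesssim T^{-2-1/78}$. Equations (A14), (A21) and (A22) show that $\Psi$ satisfies Eq. (4) with a residual of the same order.

The nonlinearity in Eq. (4) is Lipschitz on bounded sets of $L^2$, because $W$ is bounded. Also $\|\Phi\|$ changes at a rate at most $\|F\|/N\lesssim T^{-2}$. Gronwall's inequality therefore gives

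$$
\|\Psi(t)-\Phi(t)\|\le Ce^{Ct}(\ln N)^CN^{-2/3-1/234}.
$$

For sufficiently small $c$, this bound, Eq. (A22) and the bound on $N_c-N_0(t)$ imply Eqs. (7) and (8). ∎

---

[1] D. S. Jin *et al.*, Phys. Rev. Lett. **78**, 764 (1997).

[2] S. A. Morgan, M. Rusch, D. A. W. Hutchinson, and K. Burnett, Phys. Rev. Lett. **91**, 250403 (2003); cond-mat/0305535.

[3] Y. Castin and R. Dum, Phys. Rev. A **57**, 3008 (1998).

[4] S. Giorgini, Phys. Rev. A **61**, 063615 (2000).

[5] S. A. Morgan, Phys. Rev. A **69**, 023609 (2004); **72**, 043609 (2005).

[6] S. A. Gardiner and S. A. Morgan, Phys. Rev. A **75**, 043621 (2007); T. P. Billam and S. A. Gardiner, New J. Phys. **14**, 013038 (2012).

[7] M. J. Bijlsma and H. T. C. Stoof, Phys. Rev. A **60**, 3973 (1999).

[8] J. Reidl, A. Csordás, R. Graham, and P. Szépfalusy, Phys. Rev. A **61**, 043606 (2000).

[9] B. Jackson and E. Zaremba, Phys. Rev. Lett. **88**, 180402 (2002).

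[10] A. Bezett and P. B. Blakie, Phys. Rev. A **79**, 023602 (2009); P. Deuar and J. Pietraszewicz, arXiv:1904.06266.

[11] L. Boßmann, S. Petrat, P. Pickl, and A. Soffer, Pure Appl. Anal. **3**, 677 (2021); T. Paul and M. Pulvirenti, Discrete Contin. Dyn. Syst. **39**, 1891 (2019).

[12] A. Deuchert and R. Seiringer, J. Funct. Anal. **281**, 109096 (2021).

[13] A. Deuchert, P. T. Nam, and M. Napiórkowski, arXiv:2501.19396; A. Deuchert, M. Napiórkowski, and B. Ruba, arXiv:2609.12804.

[14] M. Caporaletti, A. Deuchert, and B. Schlein, arXiv:2203.17204.

[15] M. Lewin, P. T. Nam, and N. Rougerie, Invent. Math. **224**, 315 (2021); P. T. Nam, R. Zhu, and X. Zhu, arXiv:2608.26477.

[16] F. Golse and T. Paul, Commun. Math. Phys. **369**, 1021 (2019).

[17] F. J. Dyson, E. H. Lieb, and B. Simon, J. Stat. Phys. **18**, 335 (1978).
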